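# An optimal sub-barcode theorem and the chordal minimal rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sub-Barcode Theorem of Chubet, Gardner and Sheehy constrains the barcode of any persistence module through which a given morphism factors. We extend it to a family of matching theorems, one for each monotone sweep of the persistence plane, for both modules and filtered chain complexes. We then prove that this family is optimal. For every quadrant-convex region of the plane, it gives the exact minimum number of bars that a middle term must have there. At chain level it can force arbitrarily many bars when all image barcodes are empty. The main tool is a converse sub-barcode theorem over dismantlable lattices. The same tool proves the 1989 conjecture of Cohen, Johnson, Rodman and Woerdeman on minimal rank completions.

## 1. Previous results

Fix any field $\mathbb F$. Persistence modules are pointwise finite-dimensional and, unless stated otherwise, indexed by $\mathbb R$. A module over a finite chain is regarded as a step function on $\mathbb R$.

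For a morphism $F$, let $\operatorname{Bar}(F)$ be the barcode of its image. Write $A\sqsubseteq B$ if some injection sends each bar of $A$ to a bar of $B$ containing it. Bars are counted with multiplicity.

**Sub-Barcode Theorem** [CGS]. *If $G=\varphi_2F\varphi_1$, then $\operatorname{Bar}(G)\sqsubseteq\operatorname{Bar}(F)$.*

Its proof uses the induced matchings of Bauer and Lesnick [BL]. A version for sandwiched modules appears in [CC]. Other work on morphisms [GST, JNT, Mo] relates the barcodes of the source and target. As far as I know, the Sub-Barcode Theorem is the best general result about an *unknown middle term*. This is the situation in applications, where an unknown function lies between known upper and lower bounds.

For a morphism $F:M\to N$ and a set $W$ of intervals, define
$$\mu_W(F)=\min\{\,|\operatorname{Bar}(X)\cap W| : F\text{ factors as }M\to X\to N\,\}.$$
This is the best possible lower bound on the number of bars of a middle term in $W$.

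If $W$ is closed under enlarging intervals, the Sub-Barcode Theorem and the factorization through $\operatorname{im}F$ give $\mu_W(F)=|\operatorname{Bar}(F)\cap W|$. For a bounded region $W$ of the persistence plane, the theorem gives no positive lower bound. It also treats each homological degree separately. We remove both limitations.

## 2. New results

### Bars as points

We treat two settings together. In each, the possible bars form a subset $D$ of a product $P=T_1\times T_2$ of totally ordered sets. We give $P$ the product order. The *box* $[q,p]$ is $\{z\in P:q\le z\le p\}$, which is empty unless $q\le p$.

**Modules.** Let $T_1=T_2$ be the set of downsets of $\mathbb R$, ordered by inclusion. Every nonempty interval is uniquely $d\setminus b$ with $b<d$. Put $D=\{(b,d):b<d\}$. This is the usual persistence half-plane, with the types of endpoints recorded.

**Complexes.** An object is a finite-dimensional chain complex with a homogeneous basis whose elements have real levels. The elements of level at most $t$ must span a subcomplex. Morphisms are filtration-preserving chain maps. The barcode consists of the bars $[b,d)_n$ of persistent homology in all degrees $n$.

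Order the labels $(n,t)\in\mathbb Z\times(-\infty,\infty]$ first by decreasing $n$ and then by increasing $t$. Let $T_1$ and $T_2$ consist of the labels with $n$ even and odd, respectively. The bar $[b,d)_n$ is the point of $P$ whose two coordinates are $(n,b)$ and $(n+1,d)$, and $D$ is the set of these points. This is the strip familiar from derived categories of type A [Ha] and extended persistence [BBF].

In both settings, decomposing the source and target turns a morphism $F$ into a matrix. Its columns are the bars of the source and its rows are the bars of the target (see Section 5).

### Sweeps and windows

A **sweep** $\mathcal C$ is a family of sets
$$C_t=L_t\cap U_t\subseteq D\qquad(t\in\mathbb R),$$
where the $L_t$ are downsets of $P$ that grow with $t$, and the $U_t$ are upsets that shrink with $t$. The sweep is *in $W$* if every $C_t\subseteq W$.

For each bar $p$, the set $\{t:p\in C_t\}$ is an interval, possibly empty. Let $X^{\mathcal C}$ be the sum of the corresponding interval modules over the bars of $X$. We will see that the submatrices of $F$ on the bars in $C_t$ form a morphism $F^{\mathcal C}:M^{\mathcal C}\to N^{\mathcal C}$. Put
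$$\operatorname{Bar}_{\mathcal C}(F)=\operatorname{Bar}(F^{\mathcal C}).$$

A set $W\subseteq D$ is a **window** if it contains every $z\in P$ whose four closed axis-parallel quadrants all meet $W$. The following are windows.

- Any set closed under enlarging intervals within each degree. Examples are $D$ and the set of all bars longer than $\delta$. Indeed, one quadrant at $z$ meets $D$ only in subintervals of $z$, and misses $D$ if $z\notin D$.
- The bars of one degree whose pair of endpoints lies in a given convex subset of $\mathbb R^2$.
- Boxes contained in $D$, and intersections of windows.

**Theorem A (optimal sub-barcode theorem).** *The following hold for modules and for complexes.*

**(a)** *Let $G=\varphi_2F\varphi_1$, and let $\mathcal C$ be a sweep such that the four objects have finitely many bars in each $C_t$. Then*
$$\operatorname{Bar}_{\mathcal C}(G)\sqsubseteq\operatorname{Bar}_{\mathcal C}(F).$$

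**(b)** *Let $W$ be a window in which the source and target of $F$ have finitely many bars. Then*
$$\mu_W(F)=\max_{\mathcal C\text{ in }W}|\operatorname{Bar}_{\mathcal C}(F)|.$$
*Given the matrix of $F$ on the bars in $W$, and which boxes between these bars lie in $W$, this number and an optimal sweep can be found with polynomially many field operations and comparisons.*

For modules, let $C_t$ be the set of intervals containing $t$. Then $F^{\mathcal C}\cong F$, so (a) contains the Sub-Barcode Theorem in full generality. Part (a) follows from that theorem once sweeps are shown to be functorial. The main content is (b).

### The improvement is strict

**Example 1 (modules).** Let $M=[2,4)\oplus[2,5)$ and $N=[1,3)\oplus[0,3)$. Let $F,F':M\to N$ have matrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. These maps have the same source, target, image, kernel and cokernel barcodes.

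Let $W$ be the box between $[1,3)$ and $[2,4)$. The constant sweep $C_t=W$ shows that every middle term for $F$ has a bar in $W$. But $F'$ factors through $[0,3)\oplus[2,5)$, which has none.

**Example 2 (functions).** Filter the solid triangle $v_0v_1v_2$ by two functions $u\ge\ell$. Both equal $0$ on the vertices and on $v_0v_2$, equal $1$ on $v_0v_1$, and equal $2$ on the face. On $v_1v_2$, put $u=2$ and $\ell=0$. Use chains relative to $v_0$.

Then $u$ has the single bar $[0,1)_0$, and $\ell$ has the single bar $[1,2)_1$. So the image barcode is empty in every degree. However, the filtered chain map $C(u)\to C(\ell)$ is not null-homotopic, because it is the identity on the one-dimensional complex $C_{\le1}/C_{<1}$. Its $1\times1$ matrix is therefore nonzero. The box between the two bars is
$$W=\{[t,1)_0:t\le0\}\cup\{[1,t)_1:t\ge2\}.$$

Now take a wedge of $m$ copies at $v_0$. The constant sweep $W$ shows that every filtration function between $\ell$ and $u$ has at least $m$ bars in $W$, each of length at least $1$. The Sub-Barcode Theorem certifies none of them.

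### A multiparameter converse

Call a finite poset **dismantlable** if its elements can be deleted one at a time so that each, when deleted, has at most one lower cover and at most one upper cover among those remaining. For lattices this is the usual notion [KR]. Every two-parameter grid is dismantlable: delete the rows from top to bottom, each from left to right.

For a module $M$ over a finite poset, let $w(M)$ be the largest number of bars in its restriction to a chain. If $M$ is a subquotient of the constant module $\mathbb F^r$, the Sub-Barcode Theorem gives $w(M)\le r$.

**Theorem B.** *Every module $M$ over a dismantlable poset is a subquotient of the constant module $\mathbb F^{w(M)}$. Among finite lattices, this property characterizes the dismantlable ones.*

For two parameters, an upper bound on $w(M)$ by an inclusion–exclusion count was proved in [BOST]. Theorem B gives an exact dual description of $w(M)$.

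### Minimal rank completions

For a partial matrix $A$, let $\operatorname{mr}(A)$ be the least rank of a completion. A pattern of entries is *triangular* if its rows, viewed as sets of columns, are totally ordered by inclusion. Let $\operatorname{tmr}(A)$ be the largest minimal rank of a restriction of $A$ to a triangular subpattern. Clearly $\operatorname{tmr}\le\operatorname{mr}$.

A pattern is *chordal bipartite* if its row–column graph has no induced cycle of length at least six. Cohen, Johnson, Rodman and Woerdeman [CJRW] showed that $\operatorname{mr}=\operatorname{tmr}$ can fail on every other pattern. They conjectured that it holds on chordal bipartite ones.

Woerdeman computed $\operatorname{mr}$ for triangular patterns [W1] and proved the conjecture for banded patterns [W2]. It is listed as undecided in [GW], and I know of no later resolution. For general patterns, $\operatorname{tmr}$ does not bound $\operatorname{mr}$ [Sh].

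**Theorem C.** *Over every field, $\operatorname{mr}(A)=\operatorname{tmr}(A)$ whenever the pattern of $A$ is chordal bipartite.*

We prove Theorems B, C and A, in that order.

## 3. Proof of Theorem B

### Dismantlable posets

Adjoin a new bottom $\hat0$ and a new top $\hat1$, with $M(\hat0)=M(\hat1)=0$. Write $M_{pq}:M(p)\to M(q)$ for the structure maps, and put $c(p,q)=\dim\operatorname{coker}M_{pq}$. As in the proof of Mirsky's theorem, we use a longest-chain potential:
$$a(q)=\max_{\hat0=p_0<\dots<p_m=q}\ \sum_{k=1}^m c(p_{k-1},p_k).$$
The sum counts the bars on the chain by their births. Hence $a(\hat0)=0$, $a(\hat1)=w:=w(M)$, and
$$a(q)-a(p)\ge c(p,q)\qquad(p<q).\tag{1}$$

We construct subspaces $V(q)\subseteq\mathbb F^w$ of dimension $a(q)$, increasing in $q$, and surjections $\pi_q:V(q)\to M(q)$ commuting with the structure maps. This exhibits $M$ as a quotient of a submodule of $\mathbb F^w$.

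Start with $V(\hat0)=0$ and $V(\hat1)=\mathbb F^w$. Insert the other elements in reverse order of deletion. When $q$ is inserted, there is a greatest element $p<q$ and a least element $s>q$ among those already present. It suffices to ensure compatibility with $p$ and $s$.

Form the pullback
$$Z=\{(x,y)\in V(s)\oplus M(q):\pi_sx=M_{qs}y\},$$
with projections $\rho_1$ and $\rho_2$. Since $\pi_s$ is onto, $\rho_2$ is onto, and
$$\operatorname{rk}\rho_1=a(s)-c(q,s)\ge a(q).\tag{2}$$
The subspace $Y=\{(x,M_{pq}\pi_px):x\in V(p)\}$ of $Z$ has dimension $a(p)$. The map $\rho_1$ is injective on $Y$, and $\rho_2(Y)$ has codimension $c(p,q)$ in $M(q)$.

Enlarge $Y$ one vector at a time until it has dimension $a(q)$. Before each step, $Y+\ker\rho_1\ne Z$ by (2). Choose the new vector outside $Y+\ker\rho_1$. If $Y+\ker\rho_2\ne Z$, choose it outside that subspace too. This is possible over any field, since no vector space is a union of two proper subspaces.

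Each step keeps $\rho_1|_Y$ injective. Each step also raises the rank of $\rho_2|_Y$, unless that map is already onto. By (1) there are at least $c(p,q)$ steps. So the final $Y$ is the graph of a surjection
$$\pi_q:V(q):=\rho_1(Y)\longrightarrow M(q).$$
We have $V(p)\subseteq V(q)\subseteq V(s)$. Compatibility with $p$ holds because $Y$ contains the initial subspace. Compatibility with $s$ holds because $Y\subseteq Z$. This proves the first assertion.

### Staircases

A **staircase** in a partial matrix $A$ consists of row sets $R_1\supseteq\dots\supseteq R_m$ and column sets $S_1\subseteq\dots\subseteq S_m$ such that every block $A[R_k,S_k]$ is fully prescribed. Its pattern $\bigcup_k R_k\times S_k$ is triangular.

The blocks form a morphism $(\mathbb F^{S_k})_k\to(\mathbb F^{R_k})_k$, where the structure maps are coordinate inclusions and projections. The **value** of the staircase is the number of bars in the image of this morphism. With $S_0=\emptyset$, it equals
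$$\sum_{k=1}^m\bigl(\operatorname{rk}A[R_k,S_k]-\operatorname{rk}A[R_k,S_{k-1}]\bigr).\tag{3}$$
This is the expression in Woerdeman's formula [W1].

**Lemma 1.** *If a matrix $B$ agrees with $A$ on a staircase, then $\operatorname{rk}B$ is at least the value of the staircase.*

*Proof.* Let $B_k$ be the span of the columns of $B$ indexed by $S_k$. Projecting to the rows $R_k$ shows that the $k$th term of (3) is the dimension of a quotient of $B_k/B_{k-1}$. Sum over $k$. ∎

### Lattices that are not dismantlable

By Kelly and Rival [KR], such a finite lattice contains a *crown*. This consists of elements $x_i,y_i$ for $i\in\mathbb Z/n$, with $n\ge3$, whose only strict comparabilities are $x_i<y_i$ and $x_i<y_{i+1}$.

We use the standard cyclic obstruction to completion [CJRW, GW]. Form a partial block matrix with a prescribed $2\times2$ block in position $(j,i)$ whenever $x_i<y_j$. All these blocks are the identity, except for one invertible block $T\ne I$. Let $M(p)$ be the image of the submatrix with block columns $\{i:x_i\le p\}$ and block rows $\{j:y_j\ge p\}$. The structure maps drop rows.

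A chain in the lattice determines a staircase whose value is the number of bars of $M$ on that chain. The cyclic pattern is not triangular, so the staircase omits a block. The blocks it uses form a union of paths. They can therefore be written as products $H_jH'_i$ of invertible $2\times2$ matrices. Lemma 1 gives $w(M)\le2$.

Suppose $M$ were a subquotient of $\mathbb F^2$. It has dimension two on the crown, so its restriction to the crown would be isomorphic to the constant module. But composing its structure maps and their inverses around the crown gives $T^{\pm1}\ne I$. This contradiction completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

Let $K_j$ be the set of prescribed columns in row $j$. Call a pattern **nested** if its columns can be numbered $1,\dots,n$ so that, for every $s$, the sets $K_j\cap[s,n]$ that contain $s$ form a chain under inclusion.

**Proposition 2.** *If the pattern of $A$ is nested, then some staircase has value $\operatorname{mr}(A)$.*

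*Proof.* Let $\Lambda$ be the inclusion poset of all sets $K\cap[s,n]$, where $K$ is some $K_j$ or $[1,n]$, and $1\le s\le n+1$. By hypothesis, the members with least element $s$ form a chain $\Lambda_s$. This chain contains $[s,n]$.

*The poset $\Lambda$ is dismantlable.* Keep $\emptyset$ and $[1,n]$ until the end. Delete the other members in the order $\Lambda_1,\Lambda_2,\dots$, each chain from its smallest member upward. Consider the moment when $S\in\Lambda_s$ is deleted. Its remaining proper subsets omit $s$, so the greatest of them is $S\setminus\{s\}$. Its remaining supersets lie in the chain $\Lambda_s\cup\{[1,n]\}$. Thus $S$ has at most one cover on each side.

*A module on $\Lambda$.* For $S\in\Lambda$, put
$$R(S)=\{j:K_j\supseteq S\},\qquad M(S)=\operatorname{im}A[R(S),S].$$
Dropping rows makes $M$ a module. A chain in $\Lambda$ gives a staircase whose value is the number of bars of $M$ on that chain. So some staircase has value $w=w(M)$. By Lemma 1, it remains to find a completion of rank at most $w$.

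*The completion.* Take $V\subseteq\mathbb F^w$ and $\pi:V\twoheadrightarrow M$ from Theorem B.

For a column $i$, let $S^i$ be the smallest member of $\Lambda_i$. Any member $S\ni i$ contains $S\cap[i,n]\in\Lambda_i$, and hence contains $S^i$. Choose $v_i\in V(S^i)$ that $\pi$ sends to column $i$ of $A[R(S^i),S^i]$.

For a row $j$, compose $\pi:V(K_j)\to M(K_j)$ with the $j$th coordinate. Extend the result to a linear functional $\xi_j$ on $\mathbb F^w$.

If $i\in K_j$, then $S^i\subseteq K_j$, and naturality of $\pi$ gives $\xi_j(v_i)=A_{ji}$. So $(\xi_j(v_i))$ is a completion of rank at most $w$. ∎

The poset $\Lambda$ has polynomial size. An optimal staircase is therefore found by rank computations and a longest-path computation in an acyclic graph.

The rows and columns of the $0/1$ matrix of a chordal bipartite pattern can be ordered so that no submatrix equals $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ [HKS]. In such an ordering, $j<j'$ and $s\in K_j\cap K_{j'}$ imply $K_j\cap[s,n]\subseteq K_{j'}$. So the pattern is nested. Proposition 2 and Lemma 1 now give $\operatorname{mr}(A)\le\operatorname{tmr}(A)$, which proves Theorem C. ∎

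The combinatorial connection between these patterns and dismantlable lattices is known; see [BG].

## 5. Morphisms as matrices

Let $E_p$ be the elementary object with the single bar $p\in D$. For modules it is the interval module, and every module is a direct sum of these [CB].

For complexes and $p=[b,d)_n$, the object $E_p$ has a generator $x$ of degree $n$ and level $b$. If $d<\infty$, it also has a generator $y$ of degree $n+1$ and level $d$, with $\partial y=x$. Every complex is filtered homotopy equivalent to a sum of these [Ba].

For complexes we may work modulo filtered homotopy. Indeed, a null-homotopic map out of $M$ factors through the cone of $\mathrm{id}_M$, which has no bars. Adding this cone to the middle term makes a factorization up to homotopy strict.

**Lemma 3.** *If $\emptyset\ne[q,p]\subseteq D$, then $\operatorname{Hom}(E_p,E_q)$ is one-dimensional. Otherwise it is zero. Generators $\epsilon_{qp}$ can be chosen so that $\epsilon_{qz}\epsilon_{zp}=\epsilon_{qp}$ whenever $z\in[q,p]\subseteq D$.*

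*Proof.* For modules, let $p=(b,d)$ and $q=(b',d')$. The box condition says $b'\le b<d'\le d$. This is the standard condition for a nonzero map of interval modules; see, for example, [Mo]. Take $\epsilon_{qp}$ to be the identity on the overlap.

For complexes, let $p=[b,d)_n$ and $q=[b',d')_{n'}$. Mark the generators of $E_q$ with primes.

*Case $n'=n$.* The only candidate, up to scalars, is $x\mapsto x'$, $y\mapsto y'$. It is a filtered chain map exactly when $b'\le b$ and $d'\le d$. The only possible null-homotopy is $x\mapsto y'$, which is filtered exactly when $d'\le b$. So the condition for a nonzero class is $b'\le b<d'\le d$. This is the box condition.

*Case $n'=n+1$.* The only candidate is $x\mapsto0$, $y\mapsto x'$, which requires $b'\le d<\infty$. It is null-homotopic exactly when $x\mapsto x'$ or $y\mapsto y'$ is available as a filtered homotopy. That happens when $b'\le b$ or $d'\le d$. So the condition for a nonzero class is $b<b'\le d<d'$.

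Here the box is nonempty exactly when $b'\le d$. One coordinate then ranges over $(n+1,s)$ with $b'\le s\le d$. The other ranges over $(n,t)$ with $t\le b$ and $(n+2,t)$ with $t\ge d'$. The box lies in $D$ exactly when $b<b'$ and $d<d'$, as required.

*Other degrees.* There are no nonzero chain maps. If $n'<n$, the box is empty. If $n'\ge n+2$, it has a corner whose label degrees differ by at least three, and that corner is not in $D$.

In each case, the stated generators compose as claimed. ∎

Fix decompositions $M=\bigoplus E_{p_i}$ and $N=\bigoplus E_{q_j}$. A morphism $F$ is determined by its components $F_{ji}\epsilon_{q_jp_i}$. We put $F_{ji}=0$ when the Hom space vanishes. In particular, $F_{ji}\ne0$ implies $q_j\le p_i$.

For $G:N\to\bigoplus E_{r_l}$, Lemma 3 gives
$$(GF)_{li}=\sum_{j:\ q_j\in[r_l,p_i]}G_{lj}F_{ji}\qquad\text{whenever }[r_l,p_i]\subseteq D.\tag{4}$$
The products $G_{lj}F_{ji}$ with $q_j$ outside the box vanish. For modules the sum is finite, since all intervals in the box share a point.

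## 6. Proof of Theorem A

### Part (a)

Suppose $s\le t$, $p\in C_s$ and $q\in C_t$. Then
$$[q,p]\subseteq L_s\cap U_t=C_s\cap C_t.\tag{5}$$
So if $F_{ji}\ne0$ with $p_i\in C_s$ and $q_j\in C_t$, both bars lie in both sets. Hence both composites $M^{\mathcal C}(s)\to N^{\mathcal C}(t)$ equal the submatrix of $F$ with columns in $C_s$ and rows in $C_t$. Thus $F^{\mathcal C}$ is a morphism.

Equation (4) and the case $s=t$ of (5) show that $F\mapsto F^{\mathcal C}$ respects composition. In particular, $\operatorname{Bar}_{\mathcal C}(F)$ does not depend on the chosen decompositions. Now apply the Sub-Barcode Theorem to $G^{\mathcal C}=\varphi_2^{\mathcal C}F^{\mathcal C}\varphi_1^{\mathcal C}$. ∎

### Part (b)

Suppose $F$ factors through an object $X$ with finitely many bars in $W$. For any sweep $\mathcal C$ in $W$, part (a) gives
$$|\operatorname{Bar}_{\mathcal C}(F)|\le|\operatorname{Bar}_{\mathcal C}(\mathrm{id}_X)|\le|\operatorname{Bar}(X)\cap W|.$$
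It remains to find a sweep in $W$ with at least $\mu_W(F)$ bars.

Define a finite partial matrix $F_W$. Its columns and rows are the bars $p_i$ and $q_j$ that lie in $W$. Its entry $(j,i)$ is prescribed, with value $F_{ji}$, exactly when $[q_j,p_i]\subseteq W$. In particular, an empty box gives a prescribed zero.

**Step 1: $\mu_W(F)=\operatorname{mr}(F_W)$.** This step holds for every $W\subseteq D$.

Suppose $F=\beta\alpha$ with middle term $X$. Restrict the matrices of $\alpha$ and $\beta$ to the bars in $W$. By (4), their product completes $F_W$. Hence $\operatorname{mr}(F_W)\le|\operatorname{Bar}(X)\cap W|$.

Conversely, take a completion of rank $r$, with columns $v_i$ and column space $V$. Use superscripts for the two coordinates of a point. Consider the two finite flags
$$V^1_x=\operatorname{span}\{v_i:p_i^1\le x\},\qquad V^2_y=\operatorname{span}\{v_i:p_i^2\le y\},$$
indexed by the coordinates of the $p_i$. Any two flags have a common adapted basis, say $e_1,\dots,e_r$. Let $z_l\in P$ record the first index at which $e_l$ enters each flag.

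Write $v_i=\sum_l a_{li}e_l$, and let $b_{jl}$ be the $j$th coordinate of $e_l$. Then:

- If $a_{li}\ne0$, then $z_l\le p_i$, because the basis is adapted to both flags.
- If $b_{jl}\ne0$, then $q_j\le z_l$. Indeed, some $v_i$ with $p_i^1\le z_l^1$ has nonzero $j$th coordinate. The prescribed zeros force $q_j^1\le p_i^1\le z_l^1$. The same argument applies to the second coordinate.

Let $X_0=\bigoplus_{z_l\in W}E_{z_l}$. Define $\alpha:M\to X_0$ and $\beta:X_0\to N$ by the entries $a_{li}$ and $b_{jl}$. Use zero where the Hom space vanishes and on bars outside $W$.

Suppose $[q_j,p_i]\subseteq W$. Every nonzero term $b_{jl}a_{li}$ has $z_l$ in this box, so (4) gives $(\beta\alpha)_{ji}=F_{ji}$.

We show that the remainder $F-\beta\alpha$ factors through an object with no bars in $W$. Split $M=M'\oplus M''$ and $N=N'\oplus N''$ according to whether bars lie inside or outside $W$.

- The restriction of the remainder to $M''$ factors through $M''$.
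- Its component $M'\to N''$ factors through $N''$.
- Its component $M'\to N'$ is a finite sum of multiples of maps $\epsilon_{qp}$ whose boxes contain some $z\in D\setminus W$. By Lemma 3, each such map factors through $E_z$.

Adding these objects to $X_0$ gives a factorization of $F$ with at most $r$ bars in $W$.

**Step 2: the pattern of $F_W$ is nested.** We claim that, for $p,q\in W$, the inclusion $[q,p]\subseteq W$ holds exactly when both of the following hold:

1. Some $w\in W$ has $w^1\le q^1$ and $w^2\ge p^2$.
2. Some $w\in W$ has $w^1\ge p^1$ and $w^2\le q^2$.

If $q\not\le p$, the box is empty and both conditions hold. The witnesses are $p,q$ respectively when $p^1<q^1$, and $q,p$ respectively when $p^2<q^2$.

Now let $q\le p$. If the box lies in $W$, its other two corners are witnesses. Conversely, suppose both witnesses exist and $z\in[q,p]$. The two witnesses, together with $p$ and $q$, lie in the four quadrants at $z$. Since $W$ is a window, $z\in W$. This proves the claim.

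Number the columns by decreasing $p_i^1$. If $s\in K_j$, then condition 2 holds for row $j$ and all columns $i\ge s$. So $K_j\cap[s,n]$ is cut out by condition 1 alone. It is therefore an initial segment of these columns with respect to $p_i^2$. Such segments form a chain, so the pattern is nested.

**Step 3: an optimal staircase gives an optimal sweep.** By Steps 1 and 2 and Proposition 2, $F_W$ has a staircase $(R_k,S_k)$ of value $\mu_W(F)$.

Let $L_k$ be the downset generated by $\{p_i:i\in S_k\}$. Let $U_k$ be the upset generated by $\{q_j:j\in R_k\}$. Then
$$C_k=L_k\cap U_k=\bigcup_{j\in R_k,\ i\in S_k}[q_j,p_i]\subseteq W.$$
Regarded as a step function, this is a sweep $\mathcal C$ in $W$. Consider
$$\mathbb F^{S_k}\longrightarrow M^{\mathcal C}(k)\xrightarrow{\,F^{\mathcal C}\,}N^{\mathcal C}(k)\longrightarrow\mathbb F^{R_k}.$$
Each outer map keeps a basis vector if it is present in the target, and kills it otherwise.

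The outer maps are natural in $k$. To see this, let $k\le k'$. If $i\in S_k$ and $p_i\in C_{k'}$, then $p_i\in C_k$. If $q_j\in C_k$ and $j\in R_{k'}$, then $q_j\in C_{k'}$ and $j\in R_k$.

The composite is $F[R_k,S_k]$, because a nonzero entry of that block has $q_j\le p_i$, which puts both bars in $C_k$. So the morphism of the staircase factors through $F^{\mathcal C}$. The Sub-Barcode Theorem gives
$$|\operatorname{Bar}_{\mathcal C}(F)|\ge\mu_W(F).$$
The complexity statement follows from the remark after Proposition 2. ∎

## 7. Scope

The optimality in Theorem A is over algebraic factorizations. I do not claim that an optimal middle term comes from a function on a given space, and it may depend on $W$. Step 1 identifies $\mu_W$ with a minimal rank for arbitrary $W$. I do not know whether the sweep formula extends to all sets that are not windows.
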